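\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\In}{\mathrm{in}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fw}{\mathfrak w}

\title{The initial complexes of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kalkbrener and Sturmfels proved that the initial complex of a prime ideal is pure and strongly connected, and asked whether these conditions are sufficient. We show that for homogeneous primes the answer is negative in every dimension at least two. We then determine, over any field, all the complexes that do occur: they are the pure complexes whose vertices can be ordered so that there is a single local minimum, in a sense defined by the links. Each of them comes from a unirational variety.

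We also solve the problem for the lexicographic order, for both homogeneous and arbitrary primes. In particular, the complexes that are lexicographic initial complexes of primes for every ordering of the variables are exactly the matroids.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the inverse Gr\"obner basis problem for irreducible projective varieties, up to radical. The radical of an initial ideal is the Stanley--Reisner ideal of a simplicial complex, called the \emph{initial complex}. The problem is to decide which complexes, that is, which unions of coordinate subspaces, arise from a prime ideal.

Kalkbrener and Sturmfels \cite{KS} showed that the initial complex of a prime ideal is pure and strongly connected, and asked whether these conditions are sufficient. Varbaro \cite{Va} extended their theorem to arbitrary fields and to other classes of ideals. In the converse direction, Dalbec realized the skeleta of a simplex (see the introduction of \cite{Ta}), and Taylor \cite{Ta} used generic linkage to treat Cohen--Macaulay monomial ideals of codimension two.

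We give a complete solution for homogeneous primes. First we find an obstruction of a new kind. Order the vertices as the variables are ordered, and regard a strong component of the link of a vertex $a$ as a local minimum if it involves no vertex smaller than $a$. The initial complex of a homogeneous prime has exactly one local minimum, whatever the term order. We call such complexes \emph{rooted}. It follows that, in every dimension at least two, there are pure strongly connected complexes that do not come from any homogeneous prime and any term order.

We then prove that there is no other obstruction. Every rooted complex is the initial complex of a homogeneous prime, for any term order refining a strictly increasing weight vector. This covers, in particular, all Cohen--Macaulay complexes and all connected triangulated manifolds of positive dimension, in any codimension. The proof unfolds the complex into a regular triangulation of a stacked polytope, and folds it back by a linear projection of the corresponding toric variety.

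The lexicographic order is more rigid, and for it we obtain a different classification. The condition is that, for every $i$, all the facets of the restriction to the first $i$ vertices have the same link. Here we can treat non-homogeneous primes as well. The variety is built one variable at a time, while keeping on it enough divisors to carry out the later steps. We do not attempt a classification for each of the remaining term orders.

Section \ref{sec:gen} fixes the notation. In Section \ref{sec:val} we recall how valuations describe a Gr\"obner degeneration and deduce the folding tool (Lemma \ref{lem:fold}). The obstruction is proved in Section \ref{sec:rooted} (Theorem \ref{thm:nec}).

In Section \ref{sec:real} we realize rooted complexes and obtain the classification (Theorem \ref{thm:weight} and Corollary \ref{cor:some}). Section \ref{sec:lex} concerns the lexicographic order (Theorem \ref{thm:lex} and Corollary \ref{cor:matroid}). The last section contains the counterexamples (Example \ref{ex:counter}) and illustrates the constructions.

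\section{Generalities}\label{sec:gen}

Let $K$ be any field, $S=K[x_1,\dots,x_n]$ and $[n]=\{1,\dots,n\}$. Homogeneous ideals of $S$ are homogeneous for the standard grading. Unless we say otherwise, a term order $\prec$ satisfies $x_1\prec\dots\prec x_n$. For $\sigma\subseteq[n]$ we set $x^\sigma=\prod_{i\in\sigma}x_i$.

A \emph{complex} $\Delta$ on $[n]$ is a non-empty family of subsets of $[n]$, the faces, that is closed under taking subsets. An element of $[n]$ need not be a vertex. We write
\[
I_\Delta=(x^\sigma:\sigma\notin\Delta),\qquad \Delta_i=\{\sigma\in\Delta:\sigma\subseteq[i]\},
\]
and $\lk(\beta)=\{\rho:\rho\cap\beta=\emptyset,\ \rho\cup\beta\in\Delta\}$ for the link of a face $\beta$.

The complex is \emph{pure} if all its maximal faces, the facets, have the same cardinality $r$. In this case its dimension is $r-1$, a \emph{ridge} is a face of cardinality $r-1$, and two facets are \emph{adjacent} if they meet in a ridge. The classes of the equivalence relation generated by adjacency are the \emph{strong components}. If there is only one, $\Delta$ is \emph{strongly connected}.

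\begin{definition}
The \emph{initial complex} of an ideal $I\subseteq S$ is
\[
\Delta_\prec(I)=\{\sigma\subseteq[n]: x^\sigma\notin\sqrt{\In_\prec(I)}\}.
\]
For $I=S$ this is the empty family.
\end{definition}

For a proper ideal $I$, the largest cardinality of a face of $\Delta_\prec(I)$ is $\dim S/I$. Since initial terms are multiplicative,
\begin{equation}\label{eq:union}
\Delta_\prec(I)=\Delta_\prec(\sqrt I),\qquad \Delta_\prec(I\cap I')=\Delta_\prec(I)\cup\Delta_\prec(I').
\end{equation}

\begin{theorem}[{\cite[Theorem 1]{KS}, \cite{Va}}]\label{thm:KS}
If $P\subset S$ is a prime ideal, then $\Delta_\prec(P)$ is pure and strongly connected.
\end{theorem}

A \emph{weight vector} is an element $w\in\mathbb Z_{>0}^n$, and $\In_w(I)$ is the ideal generated by the parts of highest weight of the elements of $I$. If $\prec$ refines $w$, then $\In_\prec(\In_w(I))=\In_\prec(I)$. Hence $\sqrt{\In_w(I)}=I_\Delta$ implies $\Delta_\prec(I)=\Delta$. Conversely, given $\prec$ and $I$, there is a weight vector with $w_1<\dots<w_n$ and $\In_w(I)=\In_\prec(I)$. For these facts see \cite[Chapter 1]{St} and \cite[Section 15.8]{Ei}.

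\section{Background: degenerations and valuations}\label{sec:val}

In this section $F$ is a finitely generated field extension of $K$. A \emph{valuation} is a valuation $\nu\colon F\to\mathbb R\cup\{\infty\}$ that is trivial on $K$.

Let $f=(f_1,\dots,f_n)\in F^n$, and let $P$ be the prime ideal of the relations among the $f_i$. Given a weight vector $w$, set
\begin{equation}\label{eq:rees}
A=K[t,X_1,\dots,X_n]\subseteq F[t],\qquad X_i=t^{w_i}f_i .
\end{equation}
This domain is the total ring of the Gr\"obner degeneration of $P$. It has dimension $\dim S/P+1$, and $x_i\mapsto X_i$ induces an isomorphism $S/\In_w(P)\simeq A/tA$ \cite[Theorem 15.17]{Ei}. In particular, every minimal prime of $\In_w(P)$ has dimension $\dim S/P$.

\begin{definition}
Let $y=(y_v)_{v\in V}$ be a finite family in $F$, with positive weights $h=(h_v)_{v\in V}$. A valuation $\nu$ is \emph{admissible} for $y$ if $\nu(y_v)\geq -h_v$ for all $v$. Its \emph{equality set} is $\{v:\nu(y_v)=-h_v\}$. We denote by $\Sigma(y,h)$ the complex of all subsets of equality sets of admissible valuations.
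\end{definition}

The next lemma is a form of the known description of initial ideals by tropical varieties (compare \cite[Section 2]{DFS}).

\begin{lemma}\label{lem:val}
We have $\sigma\in\Sigma(f,w)$ if and only if $x^\sigma\notin\sqrt{\In_w(P)}$.
\end{lemma}

\begin{proof}
Let $\nu$ be admissible, with equality on $\sigma$. Extend it to $F(t)$ with $\nu(t)=1$. Then $\nu\geq0$ on $A$ and $\nu(X^\sigma)=0$, so $X^\sigma\notin\sqrt{tA}$.

Conversely, let $\fp$ be a prime of $A$ containing $t$ and not $X^\sigma$. Some discrete valuation ring of $F(t)$ dominates $A_\fp$ \cite[Tag 00PH]{SP}. Normalize its valuation by $\nu(t)=1$. Then $\nu(f_i)+w_i=\nu(X_i)\geq0$ for all $i$, with equality for $i\in\sigma$.
\end{proof}

\begin{lemma}\label{lem:fold}
Let $y=(y_v)_{v\in V}$ be a finite family in $F$, let $\pi\colon V\to[n]$ be a map, and set $h_v=w_{\pi(v)}$. Assume that $\pi$ is injective on every face of $\Gamma=\Sigma(y,h)$, and that all the facets of $\Gamma$ have cardinality $r=\mathrm{trdeg}_K K(y)$. Then the ideal $P$ of the relations among the elements
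\[
f_i=\sum_{\pi(v)=i}y_v,\qquad i=1,\dots,n,
\]
satisfies $\sqrt{\In_w(P)}=I_{\pi(\Gamma)}$.
\end{lemma}

\begin{proof}
Let $\nu$ be admissible for $y$, with equality set $T$. Each fibre of $\pi$ contains at most one element of $T$. So $\nu$ is admissible for $f$, with equality set $\pi(T)$.

Now let $\nu$ be admissible for $f$, and suppose it is not admissible for $y$. For a suitable $0<\lambda<1$, the valuation $\lambda\nu$ is admissible for $y$ and has a non-empty equality set. By the first paragraph, $\lambda\nu(f_i)=-w_i$ for some $i$. Then $\nu(f_i)<-w_i$, a contradiction. Thus $y$ and $f$ have the same admissible valuations, and $\Sigma(f,w)=\pi(\Gamma)$.

If some $y_v$ were transcendental over $K(f)$, there would be a valuation trivial on $K(f)$ with $\nu(y_v)<-h_v$. It would be admissible for $f$ and not for $y$. Hence $\dim S/P=r$.

By Lemma \ref{lem:val}, $I_{\pi(\Gamma)}\subseteq\sqrt{\In_w(P)}$. If $\sigma$ is a facet of $\pi(\Gamma)$, the same lemma gives a minimal prime $\fp$ of $\In_w(P)$ with $x^\sigma\notin\fp$. For $j\notin\sigma$ we have $x^\sigma x_j\in\fp$, so $x_j\in\fp$. Since $\dim S/\fp=r=|\sigma|$, we get $\fp=(x_j:j\notin\sigma)$. The intersection of these primes is $I_{\pi(\Gamma)}$, which proves the other inclusion.
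\end{proof}

\section{Rooted complexes and the torus action}\label{sec:rooted}

We now introduce the condition that governs the homogeneous problem.

\begin{definition}
A pure complex on $[n]$ with at least one vertex is \emph{rooted} if
\begin{enumerate}[(a)]
\item the link of its least vertex is strongly connected;
\item for every other vertex $a$, each strong component of $\lk(a)$ has a facet containing a vertex smaller than $a$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:low}
A rooted complex of dimension $0$ is a single vertex. A pure complex of dimension $1$ is rooted if and only if every vertex but the least has a smaller neighbour. In any rooted complex with more than one vertex, the two least vertices form an edge.
\end{remark}

The geometric reason for the next theorem is the following. The torus acts on the normalized total space of the degeneration, and a local minimum gives an attracting fixed point. An irreducible variety has at most one such point, as in the Bia{\l}ynicki-Birula decomposition \cite{BB}.

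To make this precise we use Grothendieck's connectedness theorem \cite[Expos\'e XIII, Th\'eor\`eme 2.1]{SGA2}, which is also the main tool of \cite{Va}. We need the following case. Let $R$ be a Noetherian local ring of dimension $d+1$ whose completion is a domain, and let $t\neq0$ be a non-unit. Then any two minimal primes of $tR$ are joined by a chain of minimal primes of $tR$ in which consecutive members $\fq,\fq'$ satisfy $\dim R/(\fq+\fq')\geq d-1$.

\begin{theorem}\label{thm:nec}
Let $P\neq(x_1,\dots,x_n)$ be a homogeneous prime and $\prec$ any term order. Then $\Delta=\Delta_\prec(P)$ is rooted.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:KS}, $\Delta$ is pure, say of dimension $d$. Let $a$ be a vertex and let $\mathcal C$ be a strong component of $\lk(a)$ that involves no vertex smaller than $a$. We regard $\mathcal C$ as a set of facets of $\Delta$ containing $a$. We must show that $a$ is the least vertex and that $\mathcal C$ consists of all the facets containing $a$.

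Choose $w_1<\dots<w_n$ with $\In_w(P)=\In_\prec(P)$. Let $f_i$ be the class of $x_i$ in the fraction field $F$ of $S/P$; note that $f_j\neq0$ for every vertex $j$. As $P$ is homogeneous, the ring $A$ of \eqref{eq:rees} is graded by $\deg t=0$ and $\deg X_i=1$. The part of degree zero of $A[X_a^{-1}]$ is
\[
B=K[t,Y_j: j\neq a],\qquad Y_j=t^{w_j-w_a}f_j/f_a .
\]
From now on we grade $B\subseteq F[t,t^{-1}]$ by the exponent of $t$.

The ring $B/tB$ is the dehomogenization of $S/\In_\prec(P)$ at $x_a$. Hence the minimal primes of $tB$ are the ideals $\fp_\sigma=(t,Y_j:j\notin\sigma)$, where $\sigma$ runs over the facets containing $a$. They have dimension $d$ and lie in the maximal ideal $\fm=(t,Y_j:j\neq a)$. The normalization $\overline B$ is a graded domain of dimension $d+1$, finite over $B$. By comparing dimensions, the minimal primes of $t\overline B$ are exactly the primes lying over the $\fp_\sigma$.

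Choose $\sigma_0\in\mathcal C$, a prime $\fq_0$ over $\fp_{\sigma_0}$, and a maximal ideal $\fn\supseteq\fq_0$ over $\fm$. The ideal $\fn$ is graded, being minimal over $\fm\overline B$. The completion of $\overline B_\fn$ is a domain, because $\overline B_\fn$ is normal and excellent. Suppose that $\fq,\fq'$ lie over $\fp_\sigma,\fp_{\sigma'}$ and that $\dim\overline B/(\fq+\fq')\geq d-1$. Then
\[
|\sigma\cap\sigma'|-1=\dim B/(\fp_\sigma+\fp_{\sigma'})\geq d-1,
\]
so $\sigma$ and $\sigma'$ are equal or adjacent. By the connectedness theorem, every minimal prime of $t\overline B$ contained in $\fn$ lies over some $\fp_\sigma$ with $\sigma\in\mathcal C$, and therefore contains $Y_j$ for all $j<a$. It follows that $\fn$ is a minimal prime of
\[
\fa=(t,Y_j:j>a)\overline B,
\]
an ideal generated by homogeneous elements of positive degree.

We claim that every non-zero homogeneous $g\in\fn$ has positive degree. The graded ring $\overline B/\fn$ is a field, so it is concentrated in degree zero. Let $R$ be the localization of $\overline B$ at the elements of degree zero outside $\fn$. Every proper graded ideal of $R$ lies in $\fn R$. Thus $\sqrt{\fa R}=\fn R$, and $R/\fa R$ is finite-dimensional over $K$. Choose $c\geq0$ such that $R/\fa R$ vanishes in degrees less than $-c$. Then $\fa^kR/\fa^{k+1}R$ vanishes in degrees less than $k-c$. Some power $g^N$ lies in $\fa^{c+1}R$. If $\deg g\leq0$, it follows that $g^N\in\fa^kR$ for every $k$, against Krull's intersection theorem. This proves the claim.

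A vertex $j<a$ would give a non-zero element $Y_j\in\fn$ of negative degree. So $a$ is the least vertex. Moreover $\fn\cap\overline B_0=0$, so $\overline B_0$ is a field and $\fn$ contains every proper graded ideal of $\overline B$. In particular it contains all the minimal primes of $t\overline B$. Hence every facet containing $a$ belongs to $\mathcal C$.
\end{proof}

\section{Realization of rooted complexes}\label{sec:real}

In this section we fix positive integers $w_1<\dots<w_n$. Initial complexes of toric ideals are regular triangulations \cite[Chapter 8]{St}. So, in view of Lemma \ref{lem:fold}, we look for a regular triangulation that folds onto a given complex and whose heights are pulled back from $w$.

\begin{definition}\label{def:unf}
Let $\Delta$ be a pure complex of dimension $d\geq2$. A \emph{partial unfolding} of $\Delta$ consists of a simplicial $d$-polytope $Q$ with vertex set $V\subset\mathbb Q^d$, a triangulation $\Gamma$ of $Q$ with vertex set $V$, and a labelling $\pi\colon V\to[n]$. We require that, for every $d$-simplex $E$ of $\Gamma$,
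\begin{enumerate}[(a)]
\item $\pi$ maps $E$ bijectively onto a facet of $\Delta$;
\item the affine function $\ell_E$ with $\ell_E(v)=w_{\pi(v)}$ for $v\in E$ satisfies $\ell_E(v)<w_{\pi(v)}$ for $v\in V\setminus E$.
\end{enumerate}
We identify simplices with their vertex sets, and call the facets of $Q$ its \emph{sides}.
\end{definition}

\begin{lemma}\label{lem:stack}
Let $T$ be a side of a partial unfolding and $\tau=\pi(T)$. Let $j\notin\tau$ be such that $\tau\cup\{j\}\in\Delta$ and $j>\min\tau$. Then there is a point $b$ such that adding the simplex $T\cup\{b\}$, with $\pi(b)=j$, gives a partial unfolding. Its sides are the old sides other than $T$ and the sets $(T\setminus\{v\})\cup\{b\}$ for $v\in T$.
\end{lemma}

\begin{proof}
Choose a rational point $p$ in the relative interior of $T$, with barycentric coordinates $p_v$, such that $\sum_v p_vw_{\pi(v)}<w_j$. Any point close enough to the vertex labelled $\min\tau$ will do. Then $\ell_E(p)<w_j$ for every $E$.

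Let $\lambda$ be an affine function that vanishes on $T$ and is negative on $V\setminus T$. Take a rational point $b$ with $\lambda(b)>0$, so close to $p$ that it lies strictly beneath all the other sides and $\ell_E(b)<w_j$ for every $E$. The convex hull of $Q$ and $b$ is obtained by stacking the simplex $T\cup\{b\}$ on $Q$. It has vertex set $V\cup\{b\}$ and the stated sides.

It remains to check Definition \ref{def:unf}(b) for the new simplex. Let $E$ be the old simplex containing $T$, and set
\[
\ell=\ell_E+\frac{w_j-\ell_E(b)}{\lambda(b)}\,\lambda .
\]
Then $\ell$ has the required values on $T\cup\{b\}$, and $\ell(v)<\ell_E(v)\leq w_{\pi(v)}$ for $v\in V\setminus T$.
\end{proof}

Each side can be used only once, so the order of the stackings matters.

\begin{proposition}\label{prop:unf}
A rooted complex $\Delta$ of dimension $d\geq2$ has a partial unfolding with $\pi(\Gamma)=\Delta$.
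\end{proposition}

\begin{proof}
Join two facets of $\Delta$ if they are adjacent and have the same least vertex, and call the connected components \emph{blocks}. The facets containing the least vertex of $\Delta$ form one block, which we call the first.

To a block $\mathcal B$ with least vertex $a$ we attach a graph $G_{\mathcal B}$. Its nodes are the ridges that contain $a$ and lie in a facet of $\mathcal B$. Two nodes are joined if their union belongs to $\mathcal B$. This graph is connected. Since $d\geq2$, every facet of $\mathcal B$ is the union of the two ends of an edge.

Suppose $\mathcal B$ is not the first block. As $\Delta$ is rooted, some chain of adjacent facets containing $a$ leads from $\mathcal B$ to a facet with a vertex smaller than $a$. The first member $\sigma$ of this chain outside $\mathcal B$ has $\min\sigma<a$, and it meets the preceding member in $\sigma\setminus\{\min\sigma\}$. We call this node of $G_{\mathcal B}$ the \emph{entrance} of $\mathcal B$. Distinct blocks have distinct entrances, because all the facets that contain a ridge $\tau$ and have least vertex $\min\tau$ lie in one block.

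We treat the blocks in weakly increasing order of their least vertices, and maintain the following property.
\begin{quote}
Every facet $\sigma$ of a treated block is the label of a simplex. The ridge $\sigma\setminus\{\min\sigma\}$ is the label of a side, unless it is the entrance of a treated block.
\end{quote}

Let $\mathcal B$ be the next block, with least vertex $a$, and assume it is not the first. By the property, its entrance $\tau_0$ labels a side $T_0$. Choose a walk $\tau_0,\tau_1,\dots,\tau_m$ in $G_{\mathcal B}$ that uses every edge. For $k=1,\dots,m$, apply Lemma \ref{lem:stack} to $T_{k-1}$ and to the element of $\tau_k\setminus\tau_{k-1}$, which is larger than $a=\min\tau_{k-1}$. Let $T_k$ be the new side labelled $\tau_k$.

Now every facet of $\mathcal B$ labels a simplex. The only side of the previous polytope that has disappeared is $T_0$. Every $T_k$ has a vertex labelled $a$, so in each new simplex the side opposite to that vertex survives. Hence the property still holds. For the first block we proceed in the same way, taking any walk that uses every edge and starting from one simplex labelled $\tau_0\cup\tau_1$.
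\end{proof}

\begin{theorem}\label{thm:weight}
Let $\prec$ be a term order refining $w_1<\dots<w_n$, and let $\Delta$ be a complex on $[n]$ with at least one vertex. Then $\Delta=\Delta_\prec(P)$ for some homogeneous prime $P\subset S$ if and only if $\Delta$ is rooted. In this case $P$ can be chosen to define a unirational variety.
\end{theorem}

\begin{proof}
Necessity is Theorem \ref{thm:nec}. Let $\Delta$ be rooted of dimension $d$. If $d=0$, take $P=I_\Delta$. For $d\geq1$ we construct a family $y$ as in Lemma \ref{lem:fold}, with $\pi(\Gamma)=\Delta$. The field will be $F=K(z_1,\dots,z_d,u)$, and every $y_v$ will lie in $uK(z_1,\dots,z_d)$. The resulting prime is then homogeneous and defines a unirational variety.

Suppose $d\geq2$, and take $(Q,\Gamma,\pi)$ from Proposition \ref{prop:unf}. After a dilation we have $V\subset\mathbb Z^d$. Set $y_v=uz^v$, so that $\mathrm{trdeg}_K K(y)=d+1$. For every valuation $\nu$, the function $v\mapsto-\nu(y_v)$ is affine, and monomial valuations give all affine functions. The functions $\ell_E$ thus show that $\Gamma\subseteq\Sigma(y,h)$.

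Conversely, let $\ell$ be affine with $\ell(v)\leq h_v$ on $V$, and with equality on a non-empty set $T$. The barycentre $p$ of $T$ lies in some $d$-simplex $E$. Then
\[
\frac1{|T|}\sum_{v\in T}h_v=\ell(p)\leq\ell_E(p)=\frac1{|T|}\sum_{v\in T}\ell_E(v),
\]
which forces $T\subseteq E$. So $\Sigma(y,h)=\Gamma$, and Lemma \ref{lem:fold} applies.

Suppose $d=1$, and write $z=z_1$. By Remark \ref{rem:low}, the edges of $\Delta$ are covered by finitely many paths $\gamma=(a_0<a_1<\dots<a_l)$ starting at the least vertex. Let $\Gamma$ be the tree obtained from disjoint copies of these paths by identifying their first vertices to a vertex $o$, and let $\pi$ be the natural labelling. Choose distinct monic irreducible polynomials $g_\gamma\in K[z]$. Set $y_o=u$, and attach to the $s$-th vertex of $\gamma$ the element $ug_\gamma^{-k_s}$, where
\[
k_0=0,\qquad k_s-k_{s-1}=(l-s+1)(w_{a_s}-w_{a_{s-1}}).
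\]

A non-empty equality set is the set where $\nu(y_v)+h_v$ is least. Along $\gamma$, the successive differences of this function are
\[
(w_{a_s}-w_{a_{s-1}})\bigl(1-(l-s+1)\,\nu(g_\gamma)\bigr),\qquad s=1,\dots,l.
\]
They are all positive if $\nu(g_\gamma)\leq0$. As the $g_\gamma$ are pairwise coprime and non-constant, at most one path has $\nu(g_\gamma)>0$. On that path the second factor increases strictly with $s$. So the minimum is attained on a vertex or on an edge of $\Gamma$. The $s$-th edge of $\gamma$ occurs for the $g_\gamma$-adic valuation with $\nu(g_\gamma)=1/(l-s+1)$, extended to $F$ with a suitable value of $\nu(u)$. Hence $\Sigma(y,h)=\Gamma$. Since $\mathrm{trdeg}_K K(y)=2$, Lemma \ref{lem:fold} applies again.
\end{proof}

In the next two statements the variables may be ordered in any way.

\begin{corollary}\label{cor:some}
A complex with at least one vertex is the initial complex of a homogeneous prime for some term order if and only if it is rooted for some ordering of its vertices. This condition does not depend on $K$, and it can be decided in polynomial time from the list of the facets.
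\end{corollary}

\begin{proof}
The equivalence follows from Theorems \ref{thm:nec} and \ref{thm:weight}. To test a pure complex, try each vertex with strongly connected link as the first one. Then keep appending any vertex such that every strong component of its link involves a vertex already listed. If a rooted ordering with the chosen first vertex exists, the procedure lists all the vertices, because the earliest unlisted vertex of that ordering can always be appended.
\end{proof}

\begin{corollary}
Let $\Delta$ be a connected pure complex of positive dimension in which the link of every vertex is strongly connected. Then $\Delta$ is an initial complex of a homogeneous prime. This applies to connected graphs, Cohen--Macaulay complexes and connected triangulated manifolds of positive dimension.
\end{corollary}

\begin{proof}
Order the vertices so that each one but the first has an earlier neighbour.
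\end{proof}

\section{The lexicographic order}\label{sec:lex}

In this section $\prec$ is the lexicographic order, in which the exponents of $x_n$ are compared first. We write $\Delta(I)=\Delta_\prec(I)$ and $S_i=K[x_1,\dots,x_i]$.

\begin{definition}
A complex $\Delta$ on $[n]$ has \emph{uniform links} if, for every $i$, all the facets of $\Delta_i$ have the same link in $\Delta$.
\end{definition}

We use a variant of Green's partial elimination ideals \cite{Gr}. Let $I\subseteq S$ be an ideal and $\rho\subseteq[n]\setminus[i]$. View the elements of $I$ as polynomials in $x_{i+1},\dots,x_n$ with coefficients in $S_i$. Let $L_{i,\rho}(I)$ consist of $0$ and of the leading coefficients of those elements whose leading monomial involves only variables indexed by $\rho$.

\begin{lemma}\label{lem:lead}
The set $L_{i,\rho}(I)$ is an ideal of $S_i$ containing $L_{i,\emptyset}(I)=I\cap S_i$. For $\beta\subseteq[i]$, we have $\beta\cup\rho\in\Delta(I)$ if and only if $\beta\in\Delta(L_{i,\rho}(I))$.
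\end{lemma}

\begin{proof}
Two such elements acquire the same leading monomial after multiplication by monomials in the variables indexed by $\rho$. So the set is an ideal. If $g$ has leading coefficient $c$ and leading monomial $m$, then $\In_\prec(g)=\In_\prec(c)\,m$. The last assertion follows, since a set is a non-face of $\Delta(I)$ exactly when it contains the support of the initial term of some element of $I$.
\end{proof}

\begin{proposition}\label{prop:lexnec}
If $P\subset S$ is a prime ideal, then $\Delta=\Delta(P)$ has uniform links.
\end{proposition}

\begin{proof}
Set $P_i=P\cap S_i$. By Lemma \ref{lem:lead} and Theorem \ref{thm:KS}, $\Delta_i=\Delta(P_i)$ and all its facets have cardinality $\dim S_i/P_i$. Their links involve only vertices larger than $i$. Let $\rho\subseteq[n]\setminus[i]$. If $L_{i,\rho}(P)=P_i$, then $\rho$ lies in the link of every facet of $\Delta_i$. Otherwise $L_{i,\rho}(P)$ has smaller dimension than the prime $P_i$, and $\rho$ lies in the link of none.
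\end{proof}

The converse rests on the following way of adding one variable. Geometrically, the new coordinate has poles over $\mathcal Y$, has zeros over $\mathcal Z$, and is indeterminate over $\mathcal W$.

\begin{lemma}\label{lem:ext}
Let $R$ be a standard graded domain over $K$ of dimension at least $2$. Let $\mathcal Y\subseteq\mathcal Z$ be non-empty finite sets of homogeneous primes of height one. Let $\mathcal W$ be a finite set of homogeneous primes of height two, each containing a member of $\mathcal Y$. Then there is a homogeneous prime $J\subset R[x]$, where $\deg x=1$, such that $J\cap R=0$ and
\begin{enumerate}[(i)]
\item the ideal of the leading coefficients of the elements of $J$ has radical $\bigcap_{\fp\in\mathcal Y}\fp$;
\item $J\subseteq(\fp,x)$ for every $\fp\in\mathcal Z$;
\item $J\subseteq\fw R[x]$ for every $\fw\in\mathcal W$.
\end{enumerate}
\end{lemma}

\begin{proof}
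Let $\overline R$ be the normalization of $R$ and $F$ its fraction field. A prime of $\overline R$ over a homogeneous prime of $R$ is homogeneous and has the same height. For each $\fp\in\mathcal Z$ choose $\overline\fp$ over $\fp$. For each $\fw\in\mathcal W$ choose, by going up, a prime $\overline\fw$ over $\fw$ that contains $\overline\fp$ for some $\fp\in\mathcal Y$. By homogeneous prime avoidance, there is a non-empty finite set $\mathcal D$ of homogeneous primes of height one of $\overline R$, different from all the $\overline\fp$, such that every $\overline\fw$ contains a member of $\mathcal D$.

Let $\fq_1,\dots,\fq_k$ be distinct homogeneous primes of height one of $\overline R$, and let $e_1,\dots,e_k\in\mathbb Z$. We claim that in every large degree there is a homogeneous fraction with order $e_l$ at each $\fq_l$ and with no poles elsewhere. Indeed, divisors supported on the $\fq_l$ define distinct graded fractional ideals. So for each $l$ there is a homogeneous fraction with order $e_l$ at $\fq_l$, with order larger than $e_m$ at $\fq_m$ for $m\neq l$, and with no poles elsewhere. Bring it to the required degree by a power of an element of $R_1$ outside $\fq_l$, and sum over $l$.

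Hence, for $N$ large, we find homogeneous $\varphi,\psi\in F$ of degrees $N-1$ and $N$ as follows. The fraction $\varphi$ has order $-1$ at $\overline\fp$ for $\fp\in\mathcal Y$, has order $1$ at the members of $\mathcal D$, and has no other poles. The element $\psi$ lies in $\overline R$ and has order $1$ at all the $\overline\fp$ and at the members of $\mathcal D$. The polynomial
\[
G=x^N+\varphi x+\psi
\]
is irreducible over $F$, by Eisenstein's criterion at any $\fd\in\mathcal D$. Set $J=GF[x]\cap R[x]$. This is a prime ideal with $J\cap R=0$. It is homogeneous because $G$ is monic and homogeneous.

(i) Let $\xi$ be a root of $G$ and $\fq$ a prime of $R$. Some element of $J$ has leading coefficient outside $\fq$ if and only if $\xi$ is integral over $R_\fq$. This holds if and only if the coefficients of $G$ are integral over $R_\fq$, that is, $\varphi\in\overline R_\fq$. In turn, this means that $\fq$ contains no member of $\mathcal Y$.

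(ii) Let $G_0=G/\varphi$ if $\fp\in\mathcal Y$, and $G_0=G$ otherwise. This is a primitive polynomial over the discrete valuation ring $\overline R_{\overline\fp}$, and its constant term is a non-unit. By Gauss's lemma, $G_0$ divides every $H\in J$ in $\overline R_{\overline\fp}[x]$. So $H(0)\in\fp$.

(iii) Let $\mathcal O=\overline R_{\overline\fw}$, with residue field $\kappa$. Neither $\varphi$ nor $\varphi^{-1}$ belongs to the normal local domain $\mathcal O$. By \cite[Theorem 67]{Ka}, no polynomial over $\mathcal O$ with a unit coefficient vanishes at such an element. Therefore $\mathcal O\to\kappa$ extends to a homomorphism $\mathcal O[\varphi]\to\kappa[T]$ sending $\varphi$ to the indeterminate $T$. As $G$ is monic, it divides every $H\in J$ in $\mathcal O[\varphi][x]$. The image of $H$ in $\kappa[T,x]$ does not involve $T$, while the image of $G$ has degree one in $T$. So the image of $H$ is zero, that is, $H\in\fw R[x]$.
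\end{proof}

\begin{theorem}\label{thm:lex}
Let $\Delta$ be a complex on $[n]$.
\begin{enumerate}[(i)]
\item $\Delta$ is the lexicographic initial complex of a homogeneous prime if and only if it is pure, it has uniform links, and either it has at most one vertex or its two least vertices form an edge.
\item $\Delta$ is the lexicographic initial complex of a prime if and only if it is pure and has uniform links.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are necessary by Theorems \ref{thm:KS} and \ref{thm:nec}, Remark \ref{rem:low} and Proposition \ref{prop:lexnec}.

(i) Assume the conditions. Since $\Delta$ is pure and the facets of $\Delta_i$ have the same link, they have a common cardinality $r_i$. Starting from $P_0=0$, we construct homogeneous primes $P_j\subset S_j$ with $\Delta(P_j)=\Delta_j$.

For a face $\tau\in\Delta_j$ with $|\tau|<r_j$, let $i=i(\tau)$ be the largest integer in $\{0,\dots,j\}$ such that $|\tau\cap[i]|=r_i$. Then $i<j$. Set
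\[
\fp_j(\tau)=P_iS_j+(x_k: i<k\leq j,\ k\notin\tau).
\]
This is a homogeneous prime of dimension $|\tau|$. The facets of its initial complex are the sets $\beta\cup(\tau\setminus[i])$, where $\beta$ is a facet of $\Delta_i$. We include in the induction the condition
\begin{equation}\label{eq:inv}
P_j\subseteq\fp_j(\tau)\quad\text{for every ridge $\tau$ of }\Delta_j .
\end{equation}
There are three cases.

If $j$ is not a vertex, take $P_j=P_{j-1}S_j+(x_j)$. All the conditions are inherited.

If $j$ lies in the link of a facet of $\Delta_{j-1}$, then it lies in the links of all of them. So $\Delta_j$ is the cone over $\Delta_{j-1}$, and we take $P_j=P_{j-1}S_j$. A ridge $\tau$ of $\Delta_j$ not containing $j$ is a facet of $\Delta_{j-1}$, and $\fp_j(\tau)=P_j+(x_j)$. If $j\in\tau$, then $\tau\setminus\{j\}$ is a ridge of $\Delta_{j-1}$ and $\fp_j(\tau)=\fp_{j-1}(\tau\setminus\{j\})S_j$. So \eqref{eq:inv} holds.

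In the remaining case $j$ is a vertex and $r_j=r_{j-1}$. By the hypothesis on the two least vertices, $r_j\geq2$. Let $\Lambda$ be the link of $j$ in $\Delta_j$. Its facets are ridges of $\Delta_{j-1}$. We first check that
\begin{equation}\label{eq:flag}
\fp_{j-1}(\tau)\subseteq\fp_{j-1}(\eta)
\end{equation}
whenever $\tau$ is a facet of $\Lambda$, $v\in\tau$ and $\eta=\tau\setminus\{v\}$. Let $i=i(\tau)$, and note that $i(\eta)\leq i$. If $v>i$, then $i(\eta)=i$ and the inclusion is clear. If $v\leq i$, then $\eta\cap[i]$ is a ridge of $\Delta_i$ with the same index as $\eta$. Condition \eqref{eq:inv} at step $i$ gives $P_i\subseteq\fp_i(\eta\cap[i])\subseteq\fp_{j-1}(\eta)$, and \eqref{eq:flag} follows.

Apply Lemma \ref{lem:ext} to $R=S_{j-1}/P_{j-1}$ and $x=x_j$. As $\mathcal Z$, $\mathcal Y$ and $\mathcal W$ we take the images of the primes $\fp_{j-1}(\cdot)$ attached to the ridges of $\Delta_{j-1}$, the facets of $\Lambda$ and the ridges of $\Lambda$, respectively. The hypotheses hold by \eqref{eq:inv} and \eqref{eq:flag}. Let $P_j\subset S_j$ be the preimage of $J$. Parts (ii) and (iii) of the lemma give \eqref{eq:inv} for the ridges without $j$ and with $j$, respectively.

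By Lemma \ref{lem:lead}, the faces of $\Delta(P_j)$ not containing $j$ are those of $\Delta_{j-1}$. By Lemmas \ref{lem:lead} and \ref{lem:ext}(i) and by \eqref{eq:union}, the link of $j$ in $\Delta(P_j)$ is the union of the complexes $\Delta(\fp_{j-1}(\tau))$ over the facets $\tau$ of $\Lambda$. Each of these complexes contains $\tau$, and it is contained in $\Lambda$ because $\Delta$ has uniform links. So the union is $\Lambda$, and $\Delta(P_j)=\Delta_j$. The prime $P_n$ is the required one.

(ii) The cone over $\Delta$ with a new least vertex $0$ satisfies the conditions of (i). So it is the initial complex of a homogeneous prime $P'\subset K[x_0,\dots,x_n]$, and $x_0\notin P'$. Setting $x_0=1$ gives a prime $P\subset S$, each of whose elements comes from a homogeneous element of $P'$. This substitution keeps the terms of a homogeneous polynomial distinct and in the same lexicographic order. Hence $\Delta(P)$ is the link of $0$ in $\Delta(P')$, which is $\Delta$.
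\end{proof}

\begin{corollary}\label{cor:matroid}
A complex is, for every ordering of the variables, the lexicographic initial complex of some prime ideal if and only if it is the complex of the independent sets of a matroid.
\end{corollary}

\begin{proof}
A complex with this property has all its induced subcomplexes pure, which is one of the definitions of a matroid. Conversely, in a matroid the link of any basis of $[i]$ is the contraction by $[i]$. So a matroid has uniform links for every ordering.
\end{proof}

\section{Examples}

The first example shows that the conditions of Theorem \ref{thm:KS} are not sufficient for homogeneous primes.

\begin{example}\label{ex:counter}
Let $d\geq2$. On the vertex set $\mathbb Z/(4d+1)$, let $\Delta$ have the facets
\[
\sigma_i=\{i,\dots,i+d\},\qquad \sigma_i'=\{i,\dots,i+d-1,\,i+2d\}.
\]
It is pure of dimension $d$. It is strongly connected, because $\sigma_i$ is adjacent to $\sigma_{i+1}$ and to $\sigma_i'$.

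In the link of $0$, the facet $\{-2d,\dots,-d-1\}$ coming from $\sigma'_{-2d}$ is disjoint from all the others, which lie in $\{-d,\dots,2d\}$. By symmetry, no vertex has a strongly connected link. So no ordering makes $\Delta$ rooted. By Theorem \ref{thm:nec}, $\Delta$ is not the initial complex of a homogeneous prime, for any term order and over any field. For $d=2$ it has $9$ vertices and $18$ triangles.
\end{example}

\begin{example}
Let $\Delta$ be the boundary of the triangle $\{1,2,3\}$, and $w=(1,2,3)$. We follow the proof of Theorem \ref{thm:weight} with the paths $1<2<3$ and $1<3$ and the polynomials $z$ and $z-1$. This gives
\[
f=\bigl(u,\ uz^{-2},\ uz^{-3}+u(z-1)^{-2}\bigr).
\]
The image is the rational quintic with equation
\[
x_1(x_1-x_2)^2x_3^2-2x_1^2x_2(x_1+x_2)x_3+x_1^2x_2^2(x_1-4x_2)-x_2^3(x_1-x_2)^2 .
\]
Its term of highest weight is $x_1x_2^2x_3^2$, which generates $I_\Delta$ up to radical.
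\end{example}

The last example separates Theorem \ref{thm:weight} from Theorem \ref{thm:lex}.

\begin{example}
The complex $\Delta$ with facets $\{1,2,4\}$, $\{2,3,4\}$ and $\{1,2,5\}$ is rooted. For $w=(1,2,3,4,5)$, it is unfolded by the pentagon with vertices
\[
(0,0),\quad(4,0),\quad(4,1),\quad(0,4),\quad(2,-1),
\]
labelled $1,\dots,5$ in this order. So $\Delta$ is an initial complex of the corresponding toric surface in $\mathbb P^4$.

All the restrictions $\Delta_i$ are pure and strongly connected, as elimination and Theorem \ref{thm:KS} require of a lexicographic initial complex of a prime. However, the vertex $5$ lies in the link of the facet $\{1,2\}$ of $\Delta_3$ and not in the link of the facet $\{2,3\}$. Hence, for this ordering of the variables, $\Delta$ is not the lexicographic initial complex of any prime ideal.
\end{example}

\end{document}
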